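\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\textnormal{\texttt{data}}}
\newcommand{\indc}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
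\renewcommand{\rho}{\varrho}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Sharp gradient self-improvement]{Sharp gradient self-improvement for\\ mixed local and nonlocal parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove gradient higher integrability for mixed local and nonlocal parabolic systems with measurable coefficients and $p$-growth, for all $p>1$. Let $0<\eps\leq c(d,p)\nu/L$, where $L/\nu$ is the ellipticity ratio of the local part. Suppose that the inhomogeneity $F$ is in $L^{p(1+\eps)}_{\loc}$ and that the tail integral of $|u|^{p-1}$ is in $L^{(2+2\eps)/(2+\eps)}_{\loc}$ in time. If $p\geq 2d/(d+2)$, then $\nabla u\in L^{p(1+\eps)}_{\loc}$. If $p<2d/(d+2)$ this is false, but it becomes true when $u\in L^{2(1+\eps)}_{\loc}$. Examples show that the exponent of the tail, the exponent of $u$ (for small $\eps$) and the linear dependence on $\nu/L$ are optimal. For $p\leq 2d/(d+2)$ the result also improves what is known for purely local systems.
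\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Informal summary of results}
This paper concerns the integrability of the spatial gradient of weak solutions $u:\R^d\times(0,T)\to\R^N$ to
\begin{equation}\label{e.main}
\partial_tu-\nabla\cdot\ba(x,t,u,\nabla u)+\cL u=-\nabla\cdot\bigl(|F|^{p-2}F\bigr)+f\quad\text{in }\Omega_T:=\Omega\times(0,T).
\end{equation}
Here $\Omega\subset\R^d$ is open, $d\geq2$, $N\geq1$, the field $\ba$ has $p$-growth, and
\[
\cL u(x,t):=2\,\mathrm{p.v.}\int_{\R^d}K(x,y,t)|u(x,t)-u(y,t)|^{p-2}\bigl(u(x,t)-u(y,t)\bigr)\dd y
\]
is modelled on the fractional $p$-Laplacian of order $s\in(0,1)$. All coefficients are merely measurable.

For local problems, the fact that a gradient in $L^p$ automatically lies in a better space goes back to Meyers~\cite{Mey63} and Gehring~\cite{Geh73}. Parabolic systems were treated by Giaquinta and Struwe~\cite{GS82} for $p=2$, and by Kinnunen and Lewis~\cite{KL00} for
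\[
p>p_c:=\frac{2d}{d+2}.
\]
The range $1<p\leq p_c$ was reached only recently, by B\"ogelein, Duzaar, Gianazza and Liao~\cite{BDGL26}; see also~\cite{Li26} for doubly nonlinear systems. Their proof passes through the boundedness of $u$. It therefore requires $u\in L^\gamma_{\loc}$ with $\gamma>d(2-p)/p$, $F\in L^q_{\loc}$ with $q>d+p$ and, for systems, additional structure. For the $p$-Laplace system with small BMO coefficients and zero initial and boundary data, Chen, Nguyen and Zhao~\cite{CNZ21} had obtained $L^q$ gradient bounds when $q>\max\{p,d(2-p)/2\}$. Sources in non-divergence form are studied in~\cite{ABDM26,AM26}, for $p>p_c$ and continuous or VMO coefficients.

In the nonlocal setting, self-improvement for elliptic equations was proved by Kuusi, Mingione and Sire~\cite{KMS15}, and Kassmann and Weidner~\cite{KW24} showed that parabolic H\"older regularity depends on the time integrability of the tail. Gradient regularity for mixed problems with a regular local part is the subject of~\cite{DM24,Das24}. The work closest to ours is that of Nakamura~\cite{Nak26}. He considers \eqref{e.main} with $N=1$, $f=0$, $p>p_c$ and $K\simeq|x-y|^{-d-sp}$, for solutions satisfying
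\begin{equation}\label{e.ptail}
\int_0^T\!\!\int_{\R^d}\frac{|u(y,t)|^p}{(1+|y|)^{d+sp}}\dd y\dd t<\infty.
\end{equation}
His theorem states that $F\in L^{p(1+\sigma)}_{\loc}$ implies $\nabla u\in L^{p(1+\eps_1)}_{\loc}$, where
\begin{equation}\label{e.old}
\eps_1=\min\Bigl\{\eps_0,\ \frac\sigma2,\ \frac{\theta}{p(d+2-\theta)_+}\Bigr\},\qquad\theta=\frac{(1-s)p}{p-1},
\end{equation}
and $\eps_0$ depends on all structural constants. In particular, $\eps_1\to0$ as $s\to1$.

One would like the implication $F\in L^q_{\loc}\Rightarrow\nabla u\in L^q_{\loc}$ to hold for every $p>1$ and every weak solution, in a range of $q>p$ that does not depend on the nonlocal operator. We show that there are two obstructions to this: a tail that is too rough in time and, when $p<p_c$, concentration of $u$ in $L^2$. We find the exponent governing each, and prove the implication when both are absent.

\subsection{Hypotheses and statement of the main results}
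Let $p>1$, $s\in(0,1)$, $0<\nu\leq L$ and $\Lambda\geq0$, and put $\data:=(d,s,p,\nu,L,\Lambda)$. We assume the following.
\begin{enumerate}
\item[(A1)] $\ba:\Omega_T\times\R^N\times\R^{N\times d}\to\R^{N\times d}$ is a Carath\'eodory map.
\item[(A2)] $\ba(x,t,u,\xi)\cdot\xi\geq\nu|\xi|^p$ and $|\ba(x,t,u,\xi)|\leq L|\xi|^{p-1}$.
\item[(A3)] $K$ is real, measurable and symmetric in $x,y$, and $|K(x,y,t)|\leq\Lambda|x-y|^{-d-sp}$.
\end{enumerate}
Thus $K$ may vanish or change sign. The long-range behaviour of $u$ is measured by
\[
\cT(t):=\int_{\R^d}\frac{|u(y,t)|^{p-1}}{(1+|y|)^{d+sp}}\dd y,\qquad
\cT_R(t):=\int_{\R^d\setminus B_R(x_0)}\frac{|u(y,t)|^{p-1}}{|y-x_0|^{d+sp}}\dd y.
\]
The notion of weak solution (Definition~\ref{d.weak}) asks only for $\cT\in L^1_{\loc}(0,T)$. We write $Q_{R,S}:=B_R(x_0)\times(t_0-S,t_0)$, and $\underline L^q$ denotes the $L^q$ norm taken with normalized measure.

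\begin{theorem}[Gradient higher integrability]\label{t.main}
For every $p>1$ there is $c_0=c_0(d,p)\in(0,1/p]$ with the following property. Let $u$ be a weak solution to \eqref{e.main} under \textup{(A1)--(A3)}, and let
\[
0<\eps\leq c_0\frac{\nu}{L},\qquad m:=1+\eps,\qquad r:=\frac{2m}{m+1}.
\]
Suppose that
\begin{equation}\label{e.hyp}
F\in L^{pm}_{\loc}(\Omega_T),\qquad f\in L^r_{\loc}\bigl(0,T;L^{2m}_{\loc}(\Omega)\bigr),\qquad\cT\in L^r_{\loc}(0,T).
\end{equation}
If $p<p_c$, suppose also that $u\in L^{2m}_{\loc}(\Omega_T)$. Then
\[
\nabla u\in L^{pm}_{\loc}(\Omega_T)\quad\text{and}\quad u\in L^{2m}_{\loc}(\Omega_T)\cap L^{pm}_{\loc}(\Omega_T).
\]
Moreover, there is $C=C(\data,\eps)$ such that, for every $Q_{R,S}\Subset\Omega_T$ with $R\leq1$,
\begin{equation}\label{e.estimate}
\begin{split}
\fint_{Q_{R/2,S/2}}|\nabla u|^{pm}\dd x\dd t&\leq C\fint_{Q_{R,S}}\Bigl(\frac{|u|^p}{R^p}+\frac{|u|^2}{S}+|F|^p\Bigr)^m\dd x\dd t\\
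&\quad+CS^m\Bigl(\fint_{t_0-S}^{t_0}\bigl(\cT_R(t)+\|f(t)\|_{\underline L^{2m}(B_R(x_0))}\bigr)^r\dd t\Bigr)^{2m/r}.
\end{split}
\end{equation}
\end{theorem}

Condition \eqref{e.ptail} gives $\cT\in L^{p'}(0,T)$ by H\"older's inequality, and $r\leq p'$ because $r'=2m/\eps\geq p$. Hence Theorem~\ref{t.main} contains the following improvement of \eqref{e.old}.

\begin{corollary}\label{c.main}
Let $p>1$, $p\geq p_c$, and let $u$ be a weak solution to \eqref{e.main} under \textup{(A1)--(A3)}, with $f=0$, satisfying \eqref{e.ptail}. If $F\in L^{p(1+\sigma)}_{\loc}(\Omega_T)$ with $\sigma>0$, then
\[
\nabla u\in L^{p(1+\eps_1)}_{\loc}(\Omega_T),\qquad\eps_1=\min\{c_0(d,p)\,\nu/L,\ \sigma\}.
\]
\end{corollary}

The second theorem shows that these results are sharp. By the \emph{model field} and the \emph{model kernel} we mean $\ba=|\xi|^{p-2}\xi$ and $K=|x-y|^{-d-sp}$. Put
\[
m_*:=d\Bigl(\frac1p-\frac12\Bigr),\qquad\text{so that}\quad m_*>1\iff p<p_c.
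\]

\begin{theorem}[Sharpness]\label{t.sharp}
Let $N=1$, $\Omega=B_1$, $0<T<\infty$, $s\in(0,1)$ and $f=0$.
\begin{enumerate}
\item[(i)] Let $1<p<p_c$, $1\leq m\leq1+c_0$ and $m<m_*$. For the model field, the model kernel and $F=0$, there is a weak solution
\[
u\in C([0,T];L^2(\Omega))\cap L^p(0,T;W^{1,p}_0(\Omega))\cap L^\infty(0,T;L^{2m}(\Omega)),
\]
vanishing outside $\Omega$, such that $\nabla u\notin L^q_{\loc}(\Omega_T)$ for every $q>pm$.
\item[(ii)] Let $p>1$ and $m\geq1$. For the model field and $F=0$, there are a symmetric kernel $K\simeq|x-y|^{-d-sp}$ and a weak solution, bounded in $\Omega_T$, such that $\cT\in L^{2m/(m+1)}(0,T)$ and $\nabla u\notin L^q_{\loc}(\Omega_T)$ for every $q>pm$.
\item[(iii)] For every $p>1$ there is $C_p$ such that the following holds if $C_p\nu/L\leq1$. For the model kernel, there are a field satisfying \textup{(A1)--(A2)}, a number $0<\eps\leq C_p\nu/L$, a datum $F\in L^{p(1+\eps)}(\Omega_T)$ and a globally bounded weak solution with $\nabla u\notin L^{p(1+\eps)}_{\loc}(\Omega_T)$.
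\end{enumerate}
\end{theorem}

With $m=1$, part (i) shows that $p\geq p_c$ is the exact range of Corollary~\ref{c.main}, and part (ii) shows that a tail which is only integrable in time may prevent any gain.

\begin{remark}
Taking $K=0$ in Theorem~\ref{t.main} gives a statement about local systems. Compared with \cite[Theorem 1.3]{BDGL26}, the threshold for $F$ drops from $d+p$ to $p$, and the threshold for $u$ drops from $d(2-p)/p$ to $2$. Neither directional monotonicity of $\ba$ nor its independence of $u$ is needed. At $p=p_c$ the extra integrability of $u$ is automatic. This was known for the scalar model equation and left open for systems in \cite[Remark 1.6]{BDGL26}.
\end{remark}

\begin{remark}
For $m=1$, \eqref{e.estimate} would be the Caccioppoli inequality. It holds on cylinders of any aspect ratio and has no scaling deficit. Its form differs from that of the estimates in \cite{KL00,Nak26}, whose right sides contain $\nabla u$ instead of $u$; we do not rederive those. When $2m\leq p(d+2)/d$, the terms with $|u|$ are controlled by the energy norms of $u$ through \eqref{e.embed} below. At $p=p_c$ we prove that they are finite, but do not bound them by the energy alone.
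\end{remark}

\subsection{An overview of the approach}
The restriction $p>p_c$ in the usual proof comes from the Sobolev--Poincar\'e inequality, which is needed for the term $|u-(u)_Q|^2$ in the energy estimate. We never estimate this term on a single cylinder. Instead we add the energy identities over a Whitney partition of unity of a super-level set, and the quadratic terms cancel. The outcome (Lemma~\ref{l.cancel}) holds for all $p>1$ and concerns only the linear relation $\partial_tv=\nabla\cdot G_1-G_0$. The computation is a form of the parabolic Lipschitz truncation of Kinnunen and Lewis~\cite{KL02}, as developed in \cite{DRW10,DSSV17}. The idea of using such a level-set inequality in place of Gehring's lemma is taken from the work of Faraco, Koskela and Zhong~\cite{FKZ05} on Jacobians.

Two decompositions bring \eqref{e.main} into this form. First, the short-range part of $\cL u$ is the divergence of a small flux. The formula for the flux is classical in statistical mechanics~\cite{Nol55}, and the view of the nonlocal term as a perturbation at small scales appears in~\cite{DM24}. Second, what remains of the tail and of the time cut-off is a source in $L^r_tL^{2m}_x$. We write it as $\partial_tw-\nabla\cdot J_1+J_0$ by letting each point of the source spread at a speed that depends on its strength (Lemma~\ref{l.source}). This step produces the sharp exponents.

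The resulting estimate needs $u(t)\in L^{2m}$ only on a set of times of positive measure. For $p>p_c$ this follows from the Sobolev embedding and a finite bootstrap. For $p=p_c$ the bootstrap is started by a De Giorgi-type iteration on the levels of $|\nabla u|^p$.

\subsection{Intrinsic geometry}
The following heuristic explains the exponents; it is not used in the proofs. By the intrinsic scaling of~\cite{DiB93}, an oscillation of wavelength $\rho$ and slope $\lambda$ survives for a time $\tau=\lambda^{2-p}\rho^2$. Its amplitude is $\lambda\rho=\lambda^{p/2}\tau^{1/2}$. For $\tau\simeq1$ we get $|\nabla u|^p\simeq|u|^2$, which pairs $L^{pm}$ with $L^{2m}$; this pairing also occurs in~\cite{CNZ21}. To create the oscillation within its lifetime takes a force of size $\lambda^{p/2}\tau^{-1/2}$. The $2m$-th power of its $L^r$ norm in time is $\lambda^{pm}\tau^{2m/r-m}$. This matches $\int|\nabla u|^{pm}\dd t\simeq\lambda^{pm}\tau$ exactly when $r=2m/(m+1)$.

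\subsection{Outline of the paper}
Section~\ref{s.prelim} collects notation and standard tools. The two decompositions are proved in Section~\ref{s.decomp}. Section~\ref{s.level} contains the level-set inequality and the main estimate. Theorems~\ref{t.main} and~\ref{t.sharp} are proved in Sections~\ref{s.main} and~\ref{s.sharp}.

\section{Preliminaries}\label{s.prelim}

\subsection{Notation}
We write $q'=q/(q-1)$, $a\wedge b=\min\{a,b\}$ and $\R^{d+1}_-=\R^d\times(-\infty,0)$. The space $L^a_tL^b_x$ is $L^a(\R;L^b(\R^d))$. Norms and products of vectors and matrices are Euclidean, so no constant depends on $N$. Integrals without a differential are taken in space and time. Throughout,
\[
g:=|\nabla u|^p.
\]
We fix $0\leq\Gamma\in C_0^\infty(B_1)$ with integral one, and set $\Gamma_\rho:=\rho^{-d}\Gamma(\cdot/\rho)$.

\subsection{Some elementary tools}
On bounded cylinders, and for $q>1$, we have the parabolic embedding \cite[Chapter I]{DiB93}
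\begin{equation}\label{e.embed}
L^\infty_tL^2_x\cap L^q_tW^{1,q}_x\subset L^{q(d+2)/d}.
\end{equation}
The Hardy--Littlewood--Sobolev inequality says that convolution with $|x|^{\alpha-n}$ maps $L^a(\R^n)$ to $L^b(\R^n)$ if $1<a<b<\infty$ and $1/a-1/b=\alpha/n$. We also use the next two standard lemmas; see \cite[Lemma 6.1]{Giu03} and \cite{DRW10,DSSV17}, respectively.

\begin{lemma}\label{l.iter}
Let $\Phi:[1/2,1]\to[0,\infty)$ be bounded and let $A,\beta\geq0$. If $\Phi(\sigma)\leq\frac12\Phi(\sigma')+A(\sigma'-\sigma)^{-\beta}$ whenever $\sigma<\sigma'$, then $\Phi(1/2)\leq C(\beta)A$.
\end{lemma}

\begin{lemma}[Whitney covering]\label{l.whitney}
Let $O\subset\R^{d+1}$ be open and bounded. There are countably many cylinders $P_i=B_{\rho_i}(x_i)\times(t_i-\rho_i^2,t_i+\rho_i^2)\subset O$ and functions $0\leq\psi_i\in C_0^\infty(P_i)$ such that, with constants depending only on $d$:
\begin{enumerate}
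\item[(i)] $\sum_i\psi_i=\indc_O$ and $\rho_i|\nabla\psi_i|+\rho_i^2|\partial_t\psi_i|\leq C$;
\item[(ii)] each $P_j$ meets at most $C$ of the $P_i$, and for these $\rho_i\simeq\rho_j$;
\item[(iii)] a fixed parabolic dilate $P_j^*$ of $P_j$ contains all these $P_i$ and a point outside $O$.
\end{enumerate}
\end{lemma}

For $\eps\in(0,1]$ and $k>0$ we introduce the convex function
\[
\Psi(a)=\Psi_k(a):=\int_0^a(\mu\wedge k)^\eps\dd\mu,\qquad a\geq0.
\]
It increases to $a^{1+\eps}/(1+\eps)$ as $k\to\infty$, and
\begin{equation}\label{e.psi1}
k^\eps(a-k)_+\leq\Psi(a)\leq a^{1+\eps}\wedge k^\eps a,\qquad a\Psi''(a)\leq\eps\Psi'(a).
\end{equation}
Since $\Psi'$ is concave and vanishes at zero, for $\lambda\geq1$ we have
\begin{equation}\label{e.psi2}
\Psi(a)\leq a\Psi'(a)\leq2\Psi(a),\qquad\Psi'(\lambda a)\leq\lambda\Psi'(a),\qquad\Psi(\lambda a)\leq\lambda^2\Psi(a).
\end{equation}
In particular, $\Psi(a+b)\leq2\Psi(a)+2\Psi(b)$. Distinguishing the cases $a\leq\delta b$ and $a>\delta b$, we also get
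\begin{equation}\label{e.young}
a\Psi'(b)\leq2\delta\Psi(b)+2\delta^{-1}\Psi(a)\qquad\text{for }0<\delta\leq1.
\end{equation}

Let $\cM h(z)$ be the supremum of the means of $|h|$ over all sets $B\times I\ni z$, where $B$ is an open ball and $I$ an open interval of any length. The function $\cM h$ is lower semicontinuous, and $|h|\leq\cM h$ almost everywhere. The operator $\cM$ commutes with separate dilations of $x$ and $t$. It is bounded on $L^q(\R^{d+1})$ for $q>1$, being dominated by the composition of the maximal operators in $x$ and in $t$.

\begin{lemma}\label{l.max}
For $q>1$ we have $\int_{\R^{d+1}}\Psi((\cM h)^q)\leq C(d,q)\int_{\R^{d+1}}\Psi(|h|^q)$, uniformly in $k$ and $\eps$.
\end{lemma}

\begin{proof}
Let $\theta:=q^{-1/2}$. Splitting $h$ at height $\mu^{1/q}/2$ and using the boundedness of $\cM$ on $L^{q\theta}$, we obtain
\[
|\{(\cM h)^q>\mu\}|\leq C\mu^{-\theta}\int_{\{|2h|^q>\mu\}}|h|^{q\theta}.
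\]
Multiply by $\Psi'(\mu)$ and integrate in $\mu$. As $\Psi'$ is nondecreasing and $\theta<1$, the right side gives at most $C\int|h|^q\Psi'(|2h|^q)$. Now apply \eqref{e.psi2}.
\end{proof}

\subsection{Weak formulation}
At a fixed time, put
\[
\cB(u,\varphi):=\iint_{\R^d\times\R^d}K(x,y,t)|u(x)-u(y)|^{p-2}(u(x)-u(y))\cdot(\varphi(x)-\varphi(y))\dd x\dd y.
\]

\begin{definition}[Weak solution]\label{d.weak}
Let $F\in L^p_{\loc}(\Omega_T)$ and $f\in L^1_{\loc}(\Omega_T)$. A measurable map $u:\R^d\times(0,T)\to\R^N$ is a weak solution to \eqref{e.main} if
\[
u\in L^\infty_{\loc}(0,T;L^2_{\loc}(\Omega))\cap L^p_{\loc}(0,T;W^{1,p}_{\loc}(\Omega)),\qquad\cT\in L^1_{\loc}(0,T),
\]
and, for all $\varphi\in C_0^\infty(\Omega_T;\R^N)$,
\[
\int_{\Omega_T}\bigl(-u\cdot\partial_t\varphi+\ba(x,t,u,\nabla u)\cdot\nabla\varphi\bigr)+\int_0^T\cB(u(t),\varphi(t))\dd t=\int_{\Omega_T}\bigl(|F|^{p-2}F\cdot\nabla\varphi+f\cdot\varphi\bigr).
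\]
\end{definition}

Given $Q_{R,S}\Subset\Omega_T$ with $R\leq1$, the map $\tilde u(x,t)=R^{-1}u(x_0+Rx,t_0+R^2t/L)$ solves a system of the same type. Its parameters and data are
\begin{equation}\label{e.scale}
\begin{gathered}
\tilde L=1,\qquad\tilde\nu=\nu/L,\qquad\tilde\Lambda=R^{(1-s)p}\Lambda/L\leq\Lambda/L,\qquad\tilde S=LS/R^2,\\
\tilde F=L^{-1/(p-1)}F,\qquad\tilde f=Rf/L,\qquad\tilde\Lambda\,\tilde\cT_1=R\Lambda\cT_R/L.
\end{gathered}
\end{equation}
We call the situation $L=1$, $Q:=B_1\times(-S,0)$ compactly contained in the domain, the \emph{normalized setting}.

\section{Decomposition of the nonlocal and source terms}\label{s.decomp}

\subsection{The nonlocal operator in divergence form}
The first lemma is applied at fixed times, so we omit $t$.

\begin{lemma}\label{l.flux}
Assume \textup{(A3)}. Let $u\in W^{1,p}(B_1)$, $\cT_1<\infty$ and $0<\delta<1$. There are $A_1,A_0,e$ on $B_{1-\delta}$ such that
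\[
\cB(u,\varphi)=\int_{B_{1-\delta}}\bigl(A_1\cdot\nabla\varphi+(A_0+e)\cdot\varphi\bigr)\dd x\qquad\text{for all }\varphi\in C_0^\infty(B_{1-\delta};\R^N).
\]
With $C_1=C_1(d,s,p)$ and a probability measure $\pi$ on $B_\delta$ that depends only on $d,s,p,\delta$, they satisfy
\begin{gather*}
|A_1|\leq C_1\Lambda\delta^{(1-s)p}(\pi*g)^{1/p'},\\
|A_0|\leq C_1\Lambda\delta^{-d-p}\Bigl(|u|^{p-1}+\int_{B_1}|u|^{p-1}\dd y\Bigr),\qquad|e|\leq C_1\delta^{-d-p}\Lambda\cT_1.
\end{gather*}
\end{lemma}

\begin{proof}
Put $U(x,y):=K(x,y)|u(x)-u(y)|^{p-2}(u(x)-u(y))$. In the region $|x-y|<\delta$, write $x=y+h$ and $\varphi(y+h)-\varphi(y)=\int_0^1\nabla\varphi(y+\tau h)h\dd\tau$. The substitution $z=y+\tau h$ turns this part of $\cB$ into $\int A_1\cdot\nabla\varphi\dd z$, where
\begin{equation}\label{e.flux}
A_1(z):=\int_{B_\delta}\int_0^1U\bigl(z+(1-\tau)h,z-\tau h\bigr)\otimes h\dd\tau\dd h.
\end{equation}
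For almost every $z\in B_{1-\delta}$,
\[
|A_1(z)|\leq\Lambda\int_{B_\delta}\int_0^1\Bigl(\int_0^1|\nabla u(z+(\sigma-\tau)h)|\dd\sigma\Bigr)^{p-1}\dd\tau\,\frac{\mathrm dh}{|h|^{d-(1-s)p}}.
\]
The measure $|h|^{(1-s)p-d}\dd\sigma\dd\tau\dd h$ has mass $C\delta^{(1-s)p}$. Normalize it, and let $\pi$ be its image under $(\sigma,\tau,h)\mapsto(\tau-\sigma)h$. Jensen's inequality, with exponent $p'$ outside and $p$ inside, gives the bound for $A_1$. This bound also justifies the use of Fubini's theorem.

Since $U$ is antisymmetric, the region $|x-y|\geq\delta$ contributes $\int A\cdot\varphi\dd x$, where $A(x):=2\int_{|x-y|\geq\delta}U(x,y)\dd y$. For $|x|<1-\delta$ and $|y|\geq1$ we have $|x-y|\geq\delta|y|$. Therefore
\[
|A|\leq C\Lambda\delta^{-d-sp}\Bigl(|u|^{p-1}+\int_{B_1}|u|^{p-1}\dd y+\cT_1\Bigr).
\]
Split $A=A_0+e$ in proportion to the first two terms and the last term of this sum.
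\end{proof}

\subsection{Sources in non-divergence form}

\begin{lemma}\label{l.source}
Let $p,m>1$, $n\geq1$ and $r=2m/(m+1)$. Let $f\in L^r_tL^{2n}_x$ vanish outside $B_1\times(-S,0)$. There are $w,J_1,J_0$, vanishing outside $B_2\times(-S,0)$, such that
\[
\partial_tw=\nabla\cdot J_1-J_0+f\quad\text{in }\mathcal D'(\R^{d+1}_-)
\]
and
\begin{equation}\label{e.source}
\bigl\|(|w|+|\nabla w|)^p+(|J_1|+|J_0|)^{p'}\bigr\|_{L^m_tL^n_x}\leq C(d,p,m,n)\|f\|_{L^r_tL^{2n}_x}^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega(\tau):=\|f(\tau)\|_{L^{2n}}$ and $\omega_*:=\|\omega\|_{L^r}$, which we may assume positive. Define $a_1,a_2,\gamma$ by
\[
\frac1{a_1}=\frac1{pm}+\frac1{p'},\qquad\frac1{a_2}=\frac1{p'm}+\frac1p,\qquad\gamma=\frac2p-\frac r{a_1}.
\]
Then $a_1,a_2>1$ because $m>1$. Also $1/a_1+1/a_2=2/r$, so that $2/p'+\gamma=r/a_2$. Where $f(y,\tau)\neq0$, and for $t>\tau$, let
\[
\rho=\rho(y,\tau,t):=|f(y,\tau)|^{1-2/p}\Bigl(\frac{\omega(\tau)}{\omega_*}\Bigr)^\gamma(t-\tau)^{1/p},\qquad\dot\rho:=\partial_t\rho.
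\]
For $t<0$, integrating over $\{(y,\tau):\tau<t,\ f(y,\tau)\neq0\}$, define
\begin{align*}
w(x,t)&:=\iint f(y,\tau)\,(1-\rho)_+\Gamma_\rho(x-y)\dd y\dd\tau,\\
J_1(x,t)&:=-\iint f(y,\tau)\otimes\frac{x-y}{\rho}\,\dot\rho\,(1-\rho)_+\Gamma_\rho(x-y)\dd y\dd\tau,\\
J_0(x,t)&:=\iint f(y,\tau)\,\dot\rho\,\indc_{\{\rho<1\}}\Gamma_\rho(x-y)\dd y\dd\tau.
\end{align*}
Only $\rho<1$ contributes, which gives the claim on the supports. We have $\partial_\rho\Gamma_\rho(x)=-\nabla\cdot(\rho^{-1}x\,\Gamma_\rho(x))$, and $(1-\rho)_+\Gamma_\rho$ tends to the Dirac mass as $t\downarrow\tau$. The equation follows from these two facts and Fubini's theorem. The required absolute convergence is contained in the estimates below.

For any measurable radius function $\rho(y)>0$ and $\phi\geq0$, set
\[
\mathcal A\phi(x):=\int_{\R^d}\phi(y)\rho(y)^{-d}\indc_{\{|x-y|<\rho(y)\}}\dd y.
\]
If $M$ is the Hardy--Littlewood maximal operator on $\R^d$, then $\int\psi\,\mathcal A\phi\dd x\leq C\int\phi\,M\psi\dd y$ for $\psi\geq0$. By duality, $\mathcal A$ is bounded on $L^q(\R^d)$ for $1<q<\infty$, uniformly in the radius function. For fixed $\tau<t$, the $y$-integrals in $w$ and $\nabla w$ are bounded by $C\mathcal A(|f|/\rho)$, and those in $J_1$ and $J_0$ by $C\mathcal A(|f|\dot\rho)$. Moreover,
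\[
\frac{|f|}\rho=|f|^{2/p}\Bigl(\frac\omega{\omega_*}\Bigr)^{-\gamma}(t-\tau)^{-1/p},\qquad
|f|\dot\rho=\frac1p|f|^{2/p'}\Bigl(\frac\omega{\omega_*}\Bigr)^{\gamma}(t-\tau)^{-1/p'}.
\]
Minkowski's inequality now yields
\begin{align*}
\bigl\||w(t)|+|\nabla w(t)|\bigr\|_{L^{pn}}&\leq C\omega_*^{2/p}\int_{-\infty}^t\Bigl(\frac{\omega(\tau)}{\omega_*}\Bigr)^{r/a_1}\frac{\mathrm d\tau}{(t-\tau)^{1/p}},\\
\bigl\||J_1(t)|+|J_0(t)|\bigr\|_{L^{p'n}}&\leq C\omega_*^{2/p'}\int_{-\infty}^t\Bigl(\frac{\omega(\tau)}{\omega_*}\Bigr)^{r/a_2}\frac{\mathrm d\tau}{(t-\tau)^{1/p'}}.
\end{align*}
The function $(\omega/\omega_*)^{r/a_i}$ has norm one in $L^{a_i}(\R)$. By the Hardy--Littlewood--Sobolev inequality on $\R$, the two integrals have norm at most $C$ in $L^{pm}(\R)$ and $L^{p'm}(\R)$, respectively. This proves \eqref{e.source}.
\end{proof}

\section{Estimates on super-level sets}\label{s.level}

\subsection{Cancellation of the quadratic term}

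\begin{lemma}\label{l.cancel}
Let $p>1$ and $\ell>0$. Let $v,\nabla v\in L^p(\R^{d+1}_-)$ and $G_1,G_0\in L^{p'}(\R^{d+1}_-)$ have bounded support and satisfy
\[
\partial_tv=\nabla\cdot G_1-G_0\quad\text{in }\mathcal D'(\R^{d+1}_-).
\]
Extend $v$ evenly and $G_1,G_0$ oddly in $t$, and set
\[
H:=\bigl[\cM(|\nabla v|+|v|/\ell)\bigr]^p+\bigl[\cM(|G_1|+\ell|G_0|)\bigr]^{p'}.
\]
Then, for almost every $\mu>0$,
\begin{equation}\label{e.level}
\int_{\{H>\mu\}\cap\R^{d+1}_-}(G_1\cdot\nabla v+G_0\cdot v)\leq C(d)\,\mu\,|\{H>\mu\}|.
\end{equation}
Consequently, for all $\eps\in(0,1]$ and $k>0$,
\begin{equation}\label{e.cancel}
\int_{\R^{d+1}_-}(G_1\cdot\nabla v+G_0\cdot v)\Psi'(H)\leq C(d)\,\eps\int_{\R^{d+1}}\Psi(H).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Reductions.} For $\phi\in C_0^\infty(\R^d)$, the map $t\mapsto\int v\phi\dd x$ is absolutely continuous up to $t=0$. Hence the extended functions satisfy the equation in all of $\R^{d+1}$, and so do their space-time mollifications. Under mollification, both $G_1\cdot\nabla v+G_0\cdot v$ and $H$ converge in $L^1$, since $\cM$ is sublinear and bounded on $L^p$ and $L^{p'}$. If $|\{H=\mu\}|=0$, the indicators of the super-level sets converge in $L^1$ too. It therefore suffices to prove \eqref{e.level} for smooth, compactly supported $v,G_1,G_0$.

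Put $\lambda:=\mu^{1/p}$. Replace $(v,G_1,G_0)$ by $(v/(\lambda\ell),\lambda^{1-p}G_1,\lambda^{1-p}\ell G_0)$, evaluated at $(\ell x,\lambda^{2-p}\ell^2t)$. This reduces the claim to the case $\mu=\ell=1$.

\smallskip
\emph{Step 2: A Poincar\'e inequality in $L^1$.} The set $O:=\{H>1\}$ is open, and it is bounded because $H\to0$ at infinity. Apply Lemma~\ref{l.whitney} and let $v_i:=\fint_{P_i}v$. Since $P_j^*$ contains a point where $H\leq1$,
\begin{equation}\label{e.means}
\fint_{P_j^*}\bigl(|v|+|\nabla v|+|G_1|+|G_0|\bigr)\leq2.
\end{equation}
We claim that
\begin{equation}\label{e.poinc}
\fint_{P_j^*}|v-v_j|\leq C\rho_j.
\end{equation}
For $\rho_j\geq1$ this follows from \eqref{e.means}. For $\rho_j<1$, put $\bar v(t):=\int v(x,t)\Gamma_{\rho_j}(x-x_j)\dd x$. The Poincar\'e inequality in $x$ gives $\fint_{P_j^*}|v-\bar v(t)|\leq C\rho_j$. By the equation, the oscillation of $\bar v$ over the time interval of $P_j^*$ is at most
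\[
C\rho_j^2\fint_{P_j^*}\bigl(|G_1|/\rho_j+|G_0|\bigr)\leq C\rho_j.
\]
This proves \eqref{e.poinc}. From \eqref{e.means} and \eqref{e.poinc} we deduce
\begin{equation}\label{e.neigh}
|v_i|\leq C\quad\text{and}\quad|v_i-v_j|\leq C\rho_j\qquad\text{whenever }P_i\cap P_j\neq\varnothing.
\end{equation}

\smallskip
\emph{Step 3: Summation of the energy identities.} Multiply the equation by $\psi_i(v-v_i)$ and integrate over $\R^{d+1}_-$. Dropping the nonnegative term $\frac12\int\psi_i|v-v_i|^2\dd x$ at $t=0$, we find
\[
\int_{\R^{d+1}_-}\psi_i(G_1\cdot\nabla v+G_0\cdot v)\leq\int_{\R^{d+1}_-}Z_i,
\]
where
\[
Z_i:=\tfrac12\partial_t\psi_i|v-v_i|^2-G_1\cdot\bigl((v-v_i)\otimes\nabla\psi_i\bigr)+\psi_iG_0\cdot v_i.
\]
As $v$ is Lipschitz and $O$ is bounded, $|v-v_i|/\rho_i$ is bounded on $P_i$ uniformly in $i$. So is $Z_i$. Since $\sum_i|P_i|\leq C|O|$, we may sum over $i$ under the integral sign.

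On $P_j$ we have $\sum_i\partial_t\psi_i=0$ and $\sum_i\nabla\psi_i=0$. We may therefore subtract $|v-v_j|^2$ from $|v-v_i|^2$ in the first term, and $v-v_j$ from $v-v_i$ in the second. This gives
\[
\sum_iZ_i=\sum_i\Bigl[\tfrac12\partial_t\psi_i\,(v_j-v_i)\cdot(2v-v_i-v_j)-G_1\cdot\bigl((v_j-v_i)\otimes\nabla\psi_i\bigr)+\psi_iG_0\cdot v_i\Bigr],
\]
which contains no term quadratic in $v$. By \eqref{e.neigh},
\[
\Bigl|\sum_iZ_i\Bigr|\leq C\Bigl(1+\frac{|v-v_j|}{\rho_j}+|G_1|+|G_0|\Bigr)\quad\text{on }P_j.
\]
By \eqref{e.means} and \eqref{e.poinc}, the integral of the right side over $P_j$ is at most $C|P_j|$. Summing over $j$ proves \eqref{e.level}.

Finally, multiply \eqref{e.level} by $\Psi''(\mu)\geq0$, integrate in $\mu$, and use $\mu\Psi''(\mu)\leq\eps\Psi'(\mu)$. Fubini's theorem applies because $\Psi'$ is bounded, and it gives \eqref{e.cancel}.
\end{proof}

\subsection{A Caccioppoli inequality above the energy exponent}
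We work in the normalized setting. For $m=1+\eps$ and $r=2m/(m+1)$, put
\[
\cD:=\int_Q\bigl(|u|^p+|F|^p\bigr)^m+\Bigl(\int_{-S}^0\bigl(\Lambda\cT_1(t)+\|f(t)\|_{L^{2m}(B_1)}\bigr)^r\dd t\Bigr)^{2m/r}.
\]

\begin{proposition}\label{p.core}
There is $c_0(d,p)\in(0,\frac2d\wedge\frac1p]$ such that the following holds for $0<\eps\leq c_0\nu$. Let $u$ be a weak solution in the normalized setting. Let $1/2\leq R_1<R_2\leq1$ and $t_*\in(-S,0)$, and let $E\subset(-S,t_*)$ be a set of positive measure. Suppose that $u=u_1+u_2$ on $B_{R_2}\times E$. Then, for every $k>0$,
\begin{equation}\label{e.core}
\begin{split}
\int_{B_{R_1}\times(t_*,0)}\Psi_k(g)\leq\frac C{(R_2-R_1)^\beta}\Bigl[\cD&+\frac1{|E|^m}\int_{B_{R_2}\times E}|u_1|^{2m}\\
&+\frac{k^\eps S}{|E|}\esssup_{t\in E}\int_{B_{R_2}}|u_2(t)|^2\dd x\Bigr].
\end{split}
\end{equation}
Here $\beta=\beta(d,p)$, and $C$ depends only on $d,s,p,\nu,\eps$ and an upper bound for $\Lambda$.
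\end{proposition}

\begin{proof}
Denote the square bracket in \eqref{e.core} by $\mathcal R$; we may assume that it is finite. Let $\kappa\in(0,1]$ be a parameter, to be fixed in Step 3.

\smallskip
\emph{Step 1: Localization.} The function $\vartheta(t):=|E\cap(t,0)|/|E|$ is Lipschitz and nonincreasing. It equals $1$ for $t\leq-S$ and $0$ for $t\geq t_*$. For $\sigma\in[1/2,1]$, put $R(\sigma):=R_1+\sigma(R_2-R_1)$ and
\[
U_\sigma:=B_{R(\sigma)}\times\{t<0:\vartheta(t)<\sigma\}.
\]
These sets increase with $\sigma$, and $B_{R_1}\times(t_*,0)\subset U_\sigma\subset Q$.

Fix $\sigma<\sigma'$ and let $\ell:=(R(\sigma')-R(\sigma))/2$. Take $\phi\in C_0^\infty(B_{R(\sigma)+\ell};[0,1])$ with $\phi=1$ on $B_{R(\sigma)}$ and $|\nabla\phi|\leq2/\ell$, and set
\[
\zeta(x,t):=\phi(x)\Bigl(1\wedge\frac{(\sigma'-\vartheta(t))_+}{\sigma'-\sigma}\Bigr).
\]
Then $\zeta=1$ on $U_\sigma$ and $|\partial_t\zeta|\leq\indc_E/(\ell|E|)$.

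Choose $\delta_0\in(0,1]$ with $C_1\Lambda\delta_0^{(1-s)p}\leq\kappa$, and apply Lemma~\ref{l.flux} at almost every time with $\delta=\delta_0\ell$. Put
\[
\bar g:=g\indc_{U_{\sigma'}},\qquad\tilde g:=\pi*\bar g,
\]
the convolution being in $x$. Wherever $\zeta$ or $\nabla\zeta$ is nonzero, we have
\begin{equation}\label{e.fluxes}
|\ba(x,t,u,\nabla u)|\leq\bar g^{1/p'},\qquad|A_1|\leq\kappa\tilde g^{1/p'}.
\end{equation}
With the total flux $A:=\ba(x,t,u,\nabla u)+A_1-|F|^{p-2}F$, the weak formulation gives
\[
\partial_t(\zeta u)=\nabla\cdot(\zeta A)-A\nabla\zeta-\zeta A_0+f_1+f_2\quad\text{in }\mathcal D'(\R^{d+1}_-),
\]
where $f_1:=\zeta(f-e)+u_1\partial_t\zeta$ and $f_2:=u_2\partial_t\zeta$. Apply Lemma~\ref{l.source} to $f_1$ with $n=m$ and to $f_2$ with $n=1$, and let $(w,J_1,J_0)$ be the sum of the two resulting triples. Then
\[
v:=\zeta u-w,\qquad G_1:=\zeta A-J_1,\qquad G_0:=A\nabla\zeta+\zeta A_0-J_0
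\]
satisfy the hypotheses of Lemma~\ref{l.cancel}. Let $H$ be the function defined there.

\smallskip
\emph{Step 2: The lower-order terms.} We collect these in
\[
\fh:=\bigl(\ell^{-p}|u|^p+|F|^p\bigr)\indc_Q+|\zeta A_0|^{p'}+\ell^{-p}(|w|+|\nabla w|)^p+(|J_1|+|J_0|)^{p'},
\]
and put $X:=\int_{U_{\sigma'}}\Psi(g)$ and $Y:=\int_{\R^{d+1}_-}\Psi(\fh)$. Note that $\frac1r-\frac1{2m}=\frac12$ and $2-\frac2r=1-\frac1m$. H\"older's inequality in time therefore gives
\begin{align*}
\|f_1\|_{L^r_tL^{2m}_x}^{2m}&\leq C\ell^{-2m(d+p)}\Bigl(\cD+\frac1{|E|^m}\int_{B_{R_2}\times E}|u_1|^{2m}\Bigr),\\
S^{1-1/m}\|f_2\|_{L^r_tL^2_x}^2&\leq\ell^{-2}\Bigl(\frac S{|E|}\Bigr)^{1-1/m}\esssup_{t\in E}\int_{B_{R_2}}|u_2(t)|^2\dd x.
\end{align*}
For the part of $\fh$ produced by $f_2$, use $\Psi(a)\leq k^\eps a$ and bound the $L^1$ norm by $S^{1-1/m}$ times the $L^m_tL^1_x$ norm. For all other parts, use $\Psi(a)\leq a^m$. By \eqref{e.source} and the bound for $A_0$ in Lemma~\ref{l.flux},
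\begin{equation}\label{e.Y}
Y\leq C\ell^{-\beta}\mathcal R,
\end{equation}
where $\beta=\beta(d,p)$ and, for the moment, $C$ also depends on $\kappa$.

\smallskip
\emph{Step 3: Absorption.} Until $\kappa$ is fixed, $C$ depends only on $d,p$, and $C_\kappa$ only on $d,p,\kappa$. From \eqref{e.fluxes} and the definitions,
\begin{gather*}
|\nabla v-\zeta\nabla u|+|v|/\ell\leq C\fh^{1/p},\qquad|G_1-\zeta\ba|\leq\kappa\tilde g^{1/p'}+C\fh^{1/p'},\\
|G_1|+\ell|G_0|\leq C(\bar g+\tilde g+\fh)^{1/p'}.
\end{gather*}
Jensen's inequality gives $\int\Psi(\tilde g)\leq X$. Hence, by Lemma~\ref{l.max},
\begin{equation}\label{e.H}
\int_{\R^{d+1}}\Psi(H)\leq C(X+Y).
\end{equation}
By (A2) and Young's inequality,
\begin{align*}
G_1\cdot\nabla v+G_0\cdot v&=\zeta^2\ba\cdot\nabla u+(G_1-\zeta\ba)\cdot\zeta\nabla u+G_1\cdot(\nabla v-\zeta\nabla u)+G_0\cdot v\\
&\geq\nu\zeta^2g-2\kappa(\bar g+\tilde g)-C_\kappa\fh.
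\end{align*}
Insert this into \eqref{e.cancel}. Apply \eqref{e.young} with $\delta=1$ to the terms containing $\bar g$ and $\tilde g$, and with $\delta=\kappa/(1+C_\kappa)$ to the term containing $\fh$. In view of \eqref{e.H}, we obtain
\[
\nu\int_{U_\sigma}g\,\Psi'(H)\leq C(\eps+\kappa)X+C_\kappa Y.
\]
On $U_\sigma$ we have $\nabla u=\nabla v+\nabla w$, and so $g\leq2^p\max\{H,\fh\}$. By \eqref{e.psi2}, it follows that $\Psi(g)\leq2^pg\,\Psi'(H)+4^p\Psi(\fh)$ there. Thus, for some $C_2=C_2(d,p)\geq1$,
\[
\int_{U_\sigma}\Psi(g)\leq\frac{C_2(\eps+\kappa)}\nu X+\frac{C_\kappa}\nu Y.
\]
We now choose
\[
\kappa:=\frac\nu{4C_2},\qquad c_0:=\min\Bigl\{\frac1{4C_2},\frac2d,\frac1p\Bigr\}.
\]
Together with \eqref{e.Y} this gives, with $C$ as in the statement,
\[
\int_{U_\sigma}\Psi(g)\leq\frac12\int_{U_{\sigma'}}\Psi(g)+\frac{C\mathcal R}{(\sigma'-\sigma)^\beta(R_2-R_1)^\beta}.
\]
These integrals are at most $k^\eps\int_Qg<\infty$, so Lemma~\ref{l.iter} yields \eqref{e.core}.
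\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.main}

\subsection{Setup and preliminary observations}
Let $c_0$ be as in Proposition~\ref{p.core}, let $0<\eps\leq c_0\nu/L$, and assume \eqref{e.hyp}. Since $r$ increases with $m$, \eqref{e.hyp} remains true when $m$ is replaced by any exponent in $(1,m]$. Since $m\leq1+2/d$, the embedding \eqref{e.embed} gives $u\in L^{pm}_{\loc}(\Omega_T)$. Hence $\cD<\infty$ after the normalization \eqref{e.scale} of any cylinder $Q_{R,S}\Subset\Omega_T$ with $R\leq1$.

Apply Proposition~\ref{p.core} with $R_1=1/2$, $R_2=1$, $t_*=-S/2$ and $u_2=0$, and let $k\to\infty$. For every $E\subset(-S,-S/2)$ of positive measure, we get
\begin{equation}\label{e.E}
\int_{B_{1/2}\times(-S/2,0)}g^m\leq C\cD+\frac C{|E|^m}\int_{B_1\times E}|u|^{2m}.
\end{equation}
Take $E=(-S,-S/2)$, divide by $S$, and note that $2m/r-1=m$. Scaling back by \eqref{e.scale} gives \eqref{e.estimate}. This already proves the theorem for $p<p_c$.

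For $p\geq p_c$ it remains to show that $\nabla u\in L^{pm}_{\loc}$. Indeed, \eqref{e.embed} then gives $u\in L^{2m}_{\loc}$, because $pm(d+2)/d\geq2m$.

\subsection{The case \texorpdfstring{$p>p_c$}{p>pc}}

\begin{lemma}\label{l.boot}
Assume \eqref{e.hyp}. If $g\in L^{m_0}_{\loc}(\Omega_T)$ for some $m_0\geq1$ with $m_0>m_*$, then $g\in L^m_{\loc}(\Omega_T)$.
\end{lemma}

\begin{proof}
We may assume that $m_0<m$. Define $m_i$ recursively by
\[
\frac1{m_{i+1}}:=\max\Bigl\{\frac1m,\ \frac2{pm_i}-\frac2d\Bigr\}.
\]
For $m_i\geq m_0$ we have
\[
\frac1{m_i}-\Bigl(\frac2{pm_i}-\frac2d\Bigr)=\frac2d\Bigl(1-\frac{m_*}{m_i}\Bigr)\geq\frac2d\Bigl(1-\frac{(m_*)_+}{m_0}\Bigr)>0.
\]
So the sequence increases and reaches $m$ in finitely many steps.

Suppose that $g\in L^{m_i}_{\loc}$, and normalize an arbitrary cylinder. By the Sobolev embedding, $u(t)\in L^{2m_{i+1}}(B_1)$ for almost every $t$. Hence the norm of $u(t)$ in this space is bounded on some $E\subset(-S,-S/2)$ of positive measure. Inequality \eqref{e.E}, with $m_{i+1}$ in place of $m$, shows that $g\in L^{m_{i+1}}_{\loc}$.
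\end{proof}

If $p>p_c$, then $m_*<1$, and the lemma applies with $m_0=1$.

\begin{remark}
If $p<p_c$ and $m>m_*$, then \eqref{e.E} and Lemma~\ref{l.boot} show that it suffices to assume $u\in L^\gamma_{\loc}$ for some $\gamma>2m_*=d(2-p)/p$. This explains the restriction on $m$ in Theorem~\ref{t.sharp}(i).
\end{remark}

\subsection{The case \texorpdfstring{$p=p_c$}{p=pc}}
Now $1/p=1/2+1/d$ and $m_*=1$. By Lemma~\ref{l.boot}, any gain of integrability suffices. We normalize a cylinder. In this subsection, constants may depend on $u$, $S$ and $\cD$, but not on $j$, $\mu$ or $k$. Put
\[
\rho_j:=\tfrac12+2^{-j-1},\qquad t_j:=-\rho_jS,\qquad Y_j(\mu):=\int_{B_{\rho_j}\times(t_j,0)}(g-\mu)_+.
\]

\emph{Step 1: A recursive inequality.} We claim that, for all $j\geq0$, $\mu\geq1$ and $k>0$,
\begin{equation}\label{e.rec}
Y_{j+1}(k)\leq C_3^{j+1}\Bigl[\Bigl(\frac\mu k\Bigr)^\eps+Y_j(\mu)^{2/p}\Bigr].
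\end{equation}
Let $E$ be the set of $t\in(t_j,t_{j+1})$ such that
\[
\int_{B_{\rho_j}}(g(x,t)-\mu)_+\dd x\leq\frac{2Y_j(\mu)}{t_{j+1}-t_j}.
\]
By Chebyshev's inequality, $|E|\geq2^{-j-3}S$.

For $x\in B_{\rho_j}$, let $V:=B_{\rho_j}\cap B_{\mu^{-1/d}}(x)$. This set is convex, and $|V|\simeq\mu^{-1}$. By \cite[Lemma 7.16]{GT01}, at Lebesgue points $x$ of $u(t)$,
\[
|u(x,t)|\leq\fint_V|u(y,t)|\dd y+C\int_V\frac{|\nabla u(y,t)|}{|x-y|^{d-1}}\dd y.
\]
The first term is at most $C\mu^{1/2}$, as $u\in L^\infty_tL^2_x$ on $Q$. In the second we use $|\nabla u|\leq\mu^{1/p}+(g-\mu)_+^{1/p}$ and $\mu^{1/p-1/d}=\mu^{1/2}$. It follows that
\[
|u|\leq C_4\bigl(\mu^{1/2}+I\bigr),\qquad I(x,t):=\int_{B_{\rho_j}}\frac{(g(y,t)-\mu)_+^{1/p}}{|x-y|^{d-1}}\dd y.
\]
Let $u_1:=u\indc_{\{|u|\leq2C_4\mu^{1/2}\}}$ and $u_2:=u-u_1$. Then $|u_1|^{2m}\leq C\mu^\eps|u|^2$ and $|u_2|\leq2C_4I$. The Hardy--Littlewood--Sobolev inequality from $L^p(\R^d)$ to $L^2(\R^d)$ gives
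\[
\int_{B_{\rho_j}}|u_2(t)|^2\dd x\leq C\bigl(2^jY_j(\mu)\bigr)^{2/p}\qquad\text{for a.e. }t\in E.
\]
Apply Proposition~\ref{p.core} with $(R_1,R_2,t_*)=(\rho_{j+1},\rho_j,t_{j+1})$. By \eqref{e.psi1}, the left side of \eqref{e.core} is at least $k^\eps Y_{j+1}(k)$. Since $\cD\leq C\mu^\eps$, dividing by $k^\eps$ proves \eqref{e.rec}.

\smallskip
\emph{Step 2: Iteration.} Fix $\gamma\in(1,2/p)$. Choose $a\in(0,1)$ so small that the numbers $a_j:=a^{\gamma^j}$ satisfy $2C_3^{j+1}a_j^{2/p-\gamma}\leq1$ for all $j\geq0$. As $g\in L^1(Q)$, there is $\mu_0\geq1$ with $Y_0(\mu_0)\leq a_0$. Define $\mu_{j+1}:=\mu_ja_j^{-2/(p\eps)}$. If $Y_j(\mu_j)\leq a_j$, then \eqref{e.rec} gives
\[
Y_{j+1}(\mu_{j+1})\leq2C_3^{j+1}a_j^{2/p}\leq a_j^\gamma=a_{j+1}.
\]
Thus $Y_j(\mu_j)\leq a_j$ for all $j$. Summing the geometric series in the exponent, we also find
\[
\mu_{j+1}\leq\mu_0a_j^{-1/\alpha},\qquad\alpha:=\frac{p\eps(\gamma-1)}{2\gamma}.
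\]
Every $\mu\geq\mu_0$ lies in some interval $[\mu_j,\mu_{j+1}]$, and then
\[
\int_{B_{1/2}\times(-S/2,0)}(g-\mu)_+\leq a_j\leq\Bigl(\frac{\mu_0}\mu\Bigr)^\alpha.
\]
Since $\alpha$ does not depend on the cylinder, $g\in L^{1+\alpha/2}_{\loc}(\Omega_T)$. Lemma~\ref{l.boot} finishes the proof of Theorem~\ref{t.main}. \qed

\section{Proof of Theorem~\ref{t.sharp}}\label{s.sharp}

\subsection{Setup}
For parts (i) and (ii) we start from the model problem
\begin{equation}\label{e.model}
\partial_tu-\nabla\cdot(|\nabla u|^{p-2}\nabla u)+\cL u=f\ \text{ in }B_1\times(t_1,T),\quad u=0\ \text{ outside }B_1,\quad u(t_1)=0,
\end{equation}
with the model kernel. If $f\in L^1(t_1,T;L^q(B_1))$ with $2\leq q\leq\infty$, it has a weak solution $u\in C([t_1,T];L^2)\cap L^p(t_1,T;W_0^{1,p})$, and
\begin{equation}\label{e.Lq}
\|u(t)\|_{L^q}\leq\int_{t_1}^t\|f(\tau)\|_{L^q}\dd\tau.
\end{equation}
We recall why. For bounded $f$, \eqref{e.model} is the forced $L^2$ gradient flow of a convex, lower semicontinuous functional, and has a strong solution \cite[Th\'eor\`eme 3.6]{Bre73}. Both diffusion terms are nonnegative when tested with $(|u|\wedge k)^{q-2}u$. Letting $k\to\infty$ gives \eqref{e.Lq} for finite $q$, and hence for $q=\infty$. For general $f$, the solutions with truncated sources converge in $C_tL^2_x\cap L^p_tW^{1,p}_x$ by monotonicity.

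Let $n\geq1$. Suppose that $u\in L^\infty_tL^{pn}_x$ and $\nabla u\in L^{pn}_{\loc}$. Lemma~\ref{l.flux}, with $\delta=1/4$ and $\cT_1=0$, then shows that
\begin{equation}\label{e.nec}
\partial_tu=\nabla\cdot G_1-G_0+f\ \text{ in }B_{1/2}\times(t_1,T),\qquad G_1,G_0\in L^{p'n}_{\loc}\bigl(t_1,T;L^{p'n}(B_{1/2})\bigr).
\end{equation}
We shall see that this is impossible for a generic source. As test functions we use sums of bumps,
\[
\Theta_{\rho,V}(x):=\rho\sum_{i=1}^{i_0}\Gamma\Bigl(\frac{x-x_i}\rho\Bigr),\qquad V:=i_0\rho^d,
\]
with disjoint balls $B_\rho(x_i)\subset B_{1/2}$. Such balls exist when $V$ is below a dimensional constant. For $1\leq a<\infty$,
\begin{equation}\label{e.bumps}
\|\Theta_{\rho,V}\|_{L^a}\simeq\rho V^{1/a},\qquad\|\partial_1\Theta_{\rho,V}\|_{L^a}\simeq V^{1/a},\qquad\|\nabla^2\Theta_{\rho,V}\|_{L^a}\simeq\rho^{-1}V^{1/a}.
\end{equation}
We also use the Banach--Steinhaus theorem: a sequence of bounded linear functionals on a Banach space whose norms are unbounded is unbounded at every point of a dense $G_\delta$ set.

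\subsection{The subcritical range: proof of (i)}
For $\psi\in L^{2m}(B_1)$, solve \eqref{e.model} with $t_1=-2$ and $f=\psi(x)\indc_{(-1,0)}(t)$. By \eqref{e.Lq}, $u=0$ for $t\leq-1$ and $u\in L^\infty_tL^{2m}_x$. In $\Omega_T$ the equation is homogeneous. We have $\nabla u\in L^{pm}_{\loc}(B_1\times(-2,T))$, trivially if $m=1$ and by Theorem~\ref{t.main} otherwise. As $p<2$, \eqref{e.nec} holds with $n=m$.

Suppose that $\nabla u\in L^q_{\loc}(\Omega_T)$ for some $q\in(pm,\infty)$, and choose $t\in(0,T)$ with $\nabla u(t)\in L^q(B_{1/2})$. For $\Theta\in C_0^\infty(B_{1/2})$, integrate \eqref{e.nec} against $\partial_1\Theta$ over $(-1,t)$. This gives
\[
\int\psi\,\partial_1\Theta\dd x=-\int\partial_1u(t)\,\Theta\dd x+\int_{-1}^t\!\int\bigl(G_1\cdot\nabla\partial_1\Theta+G_0\,\partial_1\Theta\bigr)\dd x\dd\tau.
\]
By the H\"older and Poincar\'e inequalities, with $C$ independent of $\Theta$,
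\begin{equation}\label{e.bound1}
\Bigl|\int\psi\,\partial_1\Theta\dd x\Bigr|\leq C\bigl(\|\Theta\|_{L^{q'}}+\|\nabla^2\Theta\|_{L^{(p'm)'}}\bigr).
\end{equation}
Since $q>pm$ and $m<m_*$, we can choose $\alpha$ with
\[
\max\Bigl\{\frac1d,\ \frac1q-\frac1{2m}\Bigr\}<\alpha<\frac1{pm}-\frac1{2m}.
\]
Let $\rho\to0$ along a sequence, and take $\Theta=\Theta_{\rho,V}$ with $i_0=\lceil\rho^{1/\alpha-d}\rceil$. As $\alpha>1/d$, we have $\rho\simeq V^\alpha$ and $V\to0$. By \eqref{e.bumps},
\[
\frac{\|\Theta\|_{L^{q'}}+\|\nabla^2\Theta\|_{L^{(p'm)'}}}{\|\partial_1\Theta\|_{L^{(2m)'}}}\simeq V^{\alpha-\frac1q+\frac1{2m}}+V^{\frac1{pm}-\frac1{2m}-\alpha}\longrightarrow0.
\]
Hence, for all $\psi$ in a dense $G_\delta$ subset of $L^{2m}(B_1)$, inequality \eqref{e.bound1} fails for every $C$. Intersect these sets over a sequence $q\downarrow pm$. Any $\psi$ in the intersection gives the required solution. \qed

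\subsection{The tail exponent: proof of (ii)}
Put $r:=2m/(m+1)\geq1$.

\emph{Step 1: A rough source.} For $f$ in the Banach space $\mathcal X:=L^r(0,T;C(\overline{B_1}))$, solve \eqref{e.model} with $t_1=0$. By \eqref{e.Lq}, $u$ is bounded. Suppose that $\nabla u\in L^{pn}_{\loc}(\Omega_T)$ for some $n\in(m,\infty)$. Test \eqref{e.nec} with $\partial_1\Theta$, where $\Theta\in C_0^\infty(B_{1/2}\times(T/4,3T/4))$, and move $\partial_1$ onto $u$ in the time term. We get
\begin{equation}\label{e.bound2}
\Bigl|\int_{\Omega_T}f\,\partial_1\Theta\Bigr|\leq C\bigl(\|\partial_t\Theta\|_{L^{(pn)'}}+\|\nabla^2\Theta\|_{L^{(p'n)'}}\bigr).
\end{equation}
Fix a nonzero $\chi\in C_0^\infty(-1,1)$ and put $b:=\frac12(1-\frac1n)$. For $\tau\to0$, take
\[
\Theta(x,t):=\chi\Bigl(\frac{t-T/2}\tau\Bigr)\Theta_{\rho,V}(x),\qquad\rho:=\tau^{b+\frac1{pn}},\qquad V\simeq1.
\]
The two norms in \eqref{e.bound2} are comparable to $\rho\tau^{-1/(pn)}=\tau^b$ and $\rho^{-1}\tau^{1-1/(p'n)}=\tau^b$. On the other hand, the functional $f\mapsto\int f\,\partial_1\Theta$ has norm at least $c\tau^{1-1/r}$ on $\mathcal X$, as the choice $f=\partial_1\Theta$ shows. Now $1-\frac1r=\frac12(1-\frac1m)<b$. So \eqref{e.bound2} fails, for every $C$, on a dense $G_\delta$ subset of $\mathcal X$. Intersecting over a sequence $n\downarrow m$, we find $f\in\mathcal X$ such that $\nabla u\notin L^q_{\loc}(\Omega_T)$ for all $q>pm$.

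\smallskip
\emph{Step 2: Turning the source into a tail.} Let $D_\pm:=B_1(\pm3e_1)$. For $x\in B_1$, put
\[
\kappa_\pm(x):=2\int_{D_\pm}\frac{\mathrm dy}{|x-y|^{d+sp}}\simeq1,\qquad\Xi:=(\kappa_++\kappa_-)|u|^{p-2}u-f.
\]
Define $\lambda(t):=1+2\|u\|_{L^\infty}+(2\|\Xi(t)\|_{L^\infty(B_1)})^{1/(p-1)}$, so that $\lambda^{p-1}\in L^r(0,T)$. The functions
\[
\theta_+:=\frac{\lambda^{p-1}}{(\lambda-u)^{p-1}},\qquad\theta_-:=\frac{\lambda^{p-1}+\Xi}{(\lambda+u)^{p-1}}
\]
lie between two positive constants that depend only on $p$.

Redefine $u$ to be $\pm\lambda(t)$ on $D_\pm$. For $x\in B_1$ and $y\in D_\pm$, replace the model kernel by
\[
K(x,y,t)=K(y,x,t):=\frac{\theta_\pm(x,t)}{\kappa_\pm(x)}\,|x-y|^{-d-sp}.
\]
Before these changes, $D_+\cup D_-$ contributed $(\kappa_++\kappa_-)|u|^{p-2}u$ to $\cL u$ in $\Omega_T$. It now contributes
\[
-\theta_+(\lambda-u)^{p-1}+\theta_-(\lambda+u)^{p-1}=\Xi.
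\]
Thus $\cL u$ has decreased by exactly $f$, and the new function solves the homogeneous equation with the new kernel. It is unchanged in $\Omega_T$, and $\cT\leq C\lambda^{p-1}\in L^r(0,T)$. \qed

\subsection{The ellipticity ratio: proof of (iii)}
We use a self-similar construction, in the spirit of the staircase laminates of Faraco~\cite{Far03}. Let $0<\delta\leq1/2$. In Steps 1 and 2, constants depend only on $p$.

\emph{Step 1: The building block.} In $\R^2$, put
\[
D:=\{|x_1|+|x_2|<1\},\qquad P:=\operatorname{diag}(2,2^{p-1}),\qquad D':=(1-\delta)P^{-1}D.
\]
In the first quadrant, the vertices of $D'$ are $ae_1$ and $be_2$, with $a=(1-\delta)/2$ and $b=(1-\delta)2^{1-p}$. We define a continuous, piecewise affine map $W=(W_1,W_2)$ that commutes with both coordinate reflections. Set $W(x)=Px$ on $D'$ and $W(x)=x$ outside $D$. In the first quadrant, interpolate affinely on the triangles $[e_1,e_2,be_2]$ and $[e_1,be_2,ae_1]$.

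The Jacobians on these triangles are $\delta/(1-b)$ and $\delta(1-\delta)/(b(1-a))$. Both triangles have area bounded below. Both contain $e_1$ and $be_2$, where $W_1$ takes the values $1$ and $0$. Therefore
\begin{equation}\label{e.block}
\det\nabla W\geq\delta,\qquad|\nabla W|\leq C,\qquad|\nabla W_1|\geq1/2\qquad\text{a.e. in }D\setminus D'.
\end{equation}

\emph{Step 2: Iteration.} Start with $W^0(x)=x$ and $U_0=D$. Suppose that $W^j$ is Lipschitz and that $\nabla W^j=P^j$ on the open set $U_j$. By Vitali's theorem, $U_j$ is, up to a null set, a disjoint union of sets $y_i+r_iD$ with $r_i\leq2^{-(p+1)j}$. Put
\[
W^{j+1}(x):=W^j(x)+\sum_ir_iP^j(W-\mathrm{id})\Bigl(\frac{x-y_i}{r_i}\Bigr),\qquad U_{j+1}:=\bigcup_i(y_i+r_iD').
\]
Then $W^{j+1}$ is Lipschitz and $\nabla W^{j+1}=P^{j+1}$ on $U_{j+1}$. Since $|D'|=(1-\delta)^22^{-p}|D|$,
\[
|U_j|=2^{-q_0j}|D|,\qquad q_0:=p-2\log_2(1-\delta)\in(p,p+4\delta].
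\]
For $j=0$ we use the single set $D$, so that $U_1=D'$.

The maps $W^j$ converge uniformly to a map $(u,\tilde u)$. The gradients of the two components of $W^{j+1}-W^j$ vanish a.e.\ outside $U_j$, and are bounded by $C2^j$ and $C2^{(p-1)j}$. Hence $u\in W^{1,q}_{\loc}$ for all $q<q_0$, and $\tilde u\in W^{1,p'}_{\loc}$. The field $G:=(\partial_2\tilde u,-\partial_1\tilde u)$ is divergence free. By \eqref{e.block}, almost everywhere in $U_j\setminus U_{j+1}$,
\[
|\nabla u|\simeq2^j,\qquad|G|\leq C2^{(p-1)j},\qquad G\cdot\nabla u=\det\nabla(u,\tilde u)\geq\delta2^{pj}.
\]
In particular, $\int_{D'}|\nabla u|^{q_0}\dd x=\infty$. Outside $D$ we have $\nabla u=G=e_1$.

Identify $\R^2$ with $\mathbb C$ and put $z(x):=G/(|\nabla u|^{p-2}\nabla u)$. The last display shows that $|z|\leq C_5$ and $\operatorname{Re}z\geq\delta/C_5$, with $C_5=C_5(p)$. Regard $u$ and $z$ as functions on $\R^d$. For $\xi=(\xi',\xi'')\in\mathbb C\times\R^{d-2}$, let
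\[
\ba(x,\xi):=\frac L{C_5}|\xi|^{p-2}\bigl(z(x)\xi',\,|z(x)|\xi''\bigr).
\]
Then $\nabla\cdot\ba(x,\nabla u)=0$, and (A1)--(A2) hold for the choice $\delta:=C_5^2\nu/L$. Set $C_p:=4C_5^2$. If $C_p\nu/L\leq1$, this $\delta$ is admissible, and $\eps:=q_0/p-1\leq C_p\nu/L$. Since $D'$ is compactly contained in the unit disc, $\nabla u\notin L^{q_0}_{\loc}(B_1)$.

\smallskip
\emph{Step 3: The nonlocal term.} Multiply $u$ by a cut-off function equal to one on $B_2$. Then $u\in L^\infty(\R^d)\cap W^{1,q}(\R^d)$ for $1\leq q<q_0$, and so $\|u(\cdot+h)-u\|_{L^{q_0}}\leq C|h|^{q/q_0}$. Splitting at $|x-y|=1$ as in the proof of Lemma~\ref{l.flux}, we obtain $\cL u=-\nabla\cdot A_1+A$ in $\R^d$, with $A$ bounded. By \eqref{e.flux} and Minkowski's inequality,
\[
\|A_1\|_{L^{q_0/(p-1)}}\leq C\int_{B_1}|h|^{1-d-sp+(p-1)q/q_0}\dd h.
\]
This is finite for $q$ close to $q_0$, because $s<1$. Define $F$ by
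\[
|F|^{p-2}F:=A_1-e_1\int_0^{x_1}A(y,x_2,\dots,x_d)\dd y.
\]
Then $F\in L^{q_0}(B_1)$, and $u$ is a time-independent weak solution of \eqref{e.main} with $f=0$. As $q_0=p(1+\eps)$, this proves (iii). \qed

\begin{thebibliography}{ABDM26}

\bibitem[ABDM26]{ABDM26} P.~Andrade, V.~B\"ogelein, F.~Duzaar and K.~Moring, \emph{Calder\'on--Zygmund estimates for parabolic $p$-Laplacian systems with non-divergence form right-hand sides}, arXiv:2604.21727.

\bibitem[AM26]{AM26} P.~Andrade and K.~Moring, \emph{Calder\'on--Zygmund estimates for parabolic systems with $p$-growth and non-divergence data}, arXiv:2608.20070.

\bibitem[BDGL26]{BDGL26} V.~B\"ogelein, F.~Duzaar, U.~Gianazza and N.~Liao, \emph{Regularity theory for sub-critical $p$-parabolic systems with measurable coefficients}, arXiv:2601.08466.

\bibitem[Bre73]{Bre73} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

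\bibitem[CNZ21]{CNZ21} K.~Chen, Q.-H.~Nguyen and N.~Zhao, \emph{Global Calder\'on--Zygmund theory for parabolic $p$-Laplacian system: the case $1<p\leq\frac{2n}{n+2}$}, arXiv:2109.02595.

\bibitem[Das24]{Das24} S.~Das, \emph{Gradient H\"older regularity in mixed local and nonlocal linear parabolic problem}, J. Math. Anal. Appl. \textbf{535} (2024).

\bibitem[DM24]{DM24} C.~De Filippis and G.~Mingione, \emph{Gradient regularity in mixed local and nonlocal problems}, Math. Ann. \textbf{388} (2024), 261--328.

\bibitem[DiB93]{DiB93} E.~DiBenedetto, \emph{Degenerate parabolic equations}, Springer, 1993.

\bibitem[DRW10]{DRW10} L.~Diening, M.~R\r{u}\v{z}i\v{c}ka and J.~Wolf, \emph{Existence of weak solutions for unsteady motions of generalized Newtonian fluids}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{9} (2010), 1--46.

\bibitem[DSSV17]{DSSV17} L.~Diening, S.~Schwarzacher, B.~Stroffolini and A.~Verde, \emph{Parabolic Lipschitz truncation and caloric approximation}, Calc. Var. Partial Differential Equations \textbf{56} (2017); arXiv:1606.01706.

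\bibitem[Far03]{Far03} D.~Faraco, \emph{Milton's conjecture on the regularity of solutions to isotropic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{20} (2003), 889--909.

\bibitem[FKZ05]{FKZ05} D.~Faraco, P.~Koskela and X.~Zhong, \emph{Mappings of finite distortion: the degree of regularity}, Adv. Math. \textbf{190} (2005), 300--318.

\bibitem[Geh73]{Geh73} F.~W.~Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. \textbf{130} (1973), 265--277.

\bibitem[GS82]{GS82} M.~Giaquinta and M.~Struwe, \emph{On the partial regularity of weak solutions of nonlinear parabolic systems}, Math. Z. \textbf{179} (1982), 437--451.

\bibitem[GT01]{GT01} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[Giu03]{Giu03} E.~Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, 2003.

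\bibitem[KW24]{KW24} M.~Kassmann and M.~Weidner, \emph{The parabolic Harnack inequality for nonlocal equations}, Duke Math. J. \textbf{173} (2024); arXiv:2303.05975.

\bibitem[KL00]{KL00} J.~Kinnunen and J.~L.~Lewis, \emph{Higher integrability for parabolic systems of $p$-Laplacian type}, Duke Math. J. \textbf{102} (2000), 253--271.

\bibitem[KL02]{KL02} J.~Kinnunen and J.~L.~Lewis, \emph{Very weak solutions of parabolic systems of $p$-Laplacian type}, Ark. Mat. \textbf{40} (2002), 105--132.

\bibitem[KMS15]{KMS15} T.~Kuusi, G.~Mingione and Y.~Sire, \emph{Nonlocal self-improving properties}, Anal. PDE \textbf{8} (2015), 57--114.

\bibitem[Li26]{Li26} Q.~Li, \emph{On the local boundedness and higher integrability for the subcritical doubly nonlinear parabolic systems}, arXiv:2608.19909.

\bibitem[Mey63]{Mey63} N.~G.~Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 189--206.

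\bibitem[Nak26]{Nak26} K.~Nakamura, \emph{Gradient self-improvement for mixed local and nonlocal parabolic equations}, arXiv:2609.13722.

\bibitem[Nol55]{Nol55} W.~Noll, \emph{Die Herleitung der Grundgleichungen der Thermomechanik der Kontinua aus der statistischen Mechanik}, J. Rational Mech. Anal. \textbf{4} (1955), 627--646.

\end{thebibliography}

\end{document}
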